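# Asymptotically optimal variable packet-error codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is encoded into N packets, of which an adversary alters at most T. The decoder must recover the whole source if no packet is altered. Otherwise it may erase symbols but must never output a wrong one. We improve the rate–distortion trade-offs of Fan, Kosut and Wagner and of Kong, Wang, Roth and Tamo, the latter by a factor approaching 8. Our codes work over every alphabet. For large alphabets we prove converses for arbitrary codes. They show that the new leading constant is optimal, determine the trade-off within an absolute constant factor for all parameters, and give exact values at both ends of the rate range.

## 1. The problem and previous results

We use the model of [1]. A source x ∈ [K]ⁿ is encoded into packets f₁(x),…,f_N(x), each of nR symbols from [K]. At most T ≥ 1 packets are altered. The decoder outputs x if there is no alteration. In every case it outputs x with at most Dn symbols erased and none wrong.

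A pair (R,D) is *achievable* if it is a limit of the parameters of such codes. Let D_K(R) be the least achievable D. This function is convex, by time-sharing. Put

$$D_\infty(R)=\liminf_{K\to\infty}D_K(R).$$

We assume N ≥ 2T+1, since otherwise any two sources can be confused. No rate below 1/(N−T) is achievable [1]. MDS codes achieve (1/(N−T), 1) and (1/(N−2T), 0). We therefore write

$$R=\frac1{N-T-s}\quad(0\le s\le T),\qquad \kappa=1-(N-2T)R=(T-s)R,$$

where s is real. The best previous results are as follows.

* **Fan, Kosut and Wagner** [1, Theorem 1] use the polytope codes of [3]. With F(T) = T+⌊T²/4⌋+1 and N > F(T), they achieve the segment from (1/(N−T), F(T)/N) to (1/(N−2T), 0). They show that their particular code needs N to be quadratic in T.
* **Kong, Wang, Roth and Tamo** [2] use higher-order MDS codes to achieve D = LT/N at s = T/L, for 2 ≤ L ≤ N/T and L dividing T.
* For N = 2T+1, the same paper achieves D = κ whenever κ ≤ T/(2T+1). This extends a three-packet scheme of Ahmed reported in [1].
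* The converse in [2] is D ≥ κ, for linear codes and for alphabets that are large relative to the blocklength. A weaker anticode bound holds in general.

For small s these bounds differ by a factor as large as order T.

## 2. New results

For c > 0 define

$$F_c(T)=\max_{\nu\in\{0,\dots,T\}}\{2\nu+c\nu(T-\nu)\}\le\min\Big\{2T+\frac{cT^2}4,\ \frac{(cT+2)^2}{4c}\Big\}.$$

**Theorem 1 (codes).** Let (p₁,…,p_{T+1}) be a probability vector with p₁+⋯+p_t ≤ ct for all t. For every K ≥ 2, the following pair is achievable:

$$R=\sum_{\ell=1}^{T+1}\frac{p_\ell}{N-T-\ell+1},\qquad D=\frac{F_c(T)}N .$$

Since F₁(T) = F(T), the choice p₁ = 1 gives the achievability theorem of [1]. The choice p_{T/L} = 1, c = L/T gives D ≤ (L+2)²T/(4LN) ≤ LT/N at s = T/L−1. This strictly dominates every higher-order MDS point of [2].

Spreading p over several values does better. With m = ⌊2s⌋+1, put

$$c(s)=\frac{2(m-s)}{m(m+1)},\qquad \psi=\frac{c(s)T^2}{4N}.$$

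Then 1/(m+1) < c(s) ≤ 1/m. When 2s is an integer,

$$\psi=\frac{T^2}{4(2s+1)N}.$$

We will deduce from Theorem 1 that

$$D_K(R)\le\frac{2T}N+\frac{N-T}{N-T-s}\,\psi\qquad(0\le s\le T/2).\tag{1}$$

At s = T/L this is at most (L+18)T/(8N), compared with LT/N in [2].

For a numerical comparison take N = 128 and T = 18, the example in [2]. That paper obtains D = 36/128 at R = 1/101 and D = 54/128 at R = 1/104. With p uniform on {1,…,9}, Theorem 1 gives D = 36/128 at a rate below 1/105.

**Theorem 2 (optimality).**

(a) As (s+1)/T → 0, uniformly in N and K,

$$D_K(R)\le(1+o(1))\psi,\qquad D_\infty(R)\ge(1-o(1))\frac{\psi}{1+2\psi}.$$

In particular, **D_∞(R) ∼ ψ if also ψ → 0**. If instead ψ → ∞, then D_∞(R) → 1.

(b) For all N, T and s, with absolute implied constants,

$$D_\infty(R)=\Theta\Big(\min\Big\{1,\frac{\kappa T}{s+1}\Big\}\Big).$$

**Theorem 3 (minimum rate).** If N ≥ F(T)+T−1, then D_∞(1/(N−T)) = F(T)/N. For smaller N, D_∞(1/(N−T)) > 1−2T/N.

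Thus the quadratic term in [1] cannot be avoided by any code over large alphabets.

**Theorem 4 (high rates).** Let $\delta=\binom{2T}{T+1}\big/\binom N{T+1}$.

(a) If κ ≤ δ, then D_K(R) ≤ κ for every K.

(b) D_∞(R) = κ if and only if κ ≤ δ.

(c) For N = 3 and T = 1, D_∞(R) = max{1−R, 5/3−2R} on all of [1/2, 1].

Part (a) was known for N = 2T+1 [2].

The segment of [1] is D = κF(T)(N−T)/(NT), whose slope in κ exceeds 1 because F(T) ≥ 2T. Also 0 < δ < T/(N−T). By convexity, part (a) therefore **strictly improves the main theorem of [1] at every interior rate, for all its N, T and K**.

## 3. Proof of Theorem 1

The inner-product checks, the syndrome graph and the rotation of systematic positions come from [1,3]. We superpose codes of different dimensions, as in priority encoding [4], and decode them jointly using a maximum matching. Step 3 of the decoder is a variant of Buss's rule for vertex cover [5]. See [6] for related bounds on unions of minimal vertex covers.

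### Encoder

Put k_ℓ = N−T−ℓ+1. Let a be a large integer and b_ℓ = ⌊p_ℓa/k_ℓ⌋.

Layer ℓ has N *components*, one for each cyclic interval I ⊂ [N] of length k_ℓ. A component takes its own k_ℓb_ℓa source symbols and regards them as vectors

$$v_i\in\{0,\dots,K^a-1\}^{b_\ell},\qquad i\in I.$$

We say that packet i *owns* the symbols in v_i. Interpolate these vectors at the points of I by a vector polynomial over ℚ of degree less than k_ℓ. Let v₁,…,v_N be its values at 1,…,N. Each v_j is a linear combination of any k_ℓ of these vectors.

Packet i contains v_i for every component. It also contains a header listing all inner products ⟨v_j,v_{j′}⟩ within each component.

The interpolation coefficients have a common denominator depending only on N. Hence each vector entry costs a+O_N(1) symbols, and the header costs O_N(a) symbols. The source length is n ∼ Na². As a → ∞, the rate tends to ∑p_ℓ/k_ℓ. Each packet owns a fraction 1/N of the source, of which a fraction p_ℓ+o(1) lies in layer ℓ.

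### Decoder

Recover the header by majority vote. Parse the rest of each packet as vectors ṽ_i, using zero vectors if it is malformed.

Form a graph Γ on [N], with loops allowed. Join i and j if ⟨ṽ_i,ṽ_j⟩ disagrees with the header in some component. Then proceed as follows.

1. Let B be the set of vertices with loops.
2. Find a maximum matching of Γ−B. Let ν be its size and O the set of unmatched vertices of Γ−B.
3. If a vertex outside B has more than T−|B|−ν neighbours in O, add it to B and return to step 2.
4. For j ∈ O, let d(j) be the number of matching edges with an endpoint adjacent to j. Output the received symbols owned by j in the layers ℓ > d(j). Erase all other symbols.

If no packet is altered, Γ has no edges and the whole source is output.

### No output is wrong

Let A be the set of altered packets. It meets every edge and loop of Γ.

The inclusion B ⊆ A holds initially. Whenever it holds, A contains B and an endpoint of each matching edge, so

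$$0\le|A\cap O|\le T-|B|-\nu.$$

All neighbours of an unaltered vertex are altered. Thus step 3 preserves B ⊆ A, and it adds at most T vertices.

Suppose that j ∈ O and ṽ_j ≠ v_j in a component of layer ℓ. Since j has no loop, ‖ṽ_j‖ = ‖v_j‖. If j were nonadjacent to k_ℓ unaltered vertices, we could write v_j = ∑λ_iv_i over those vertices and obtain

$$\langle\tilde v_j,v_j\rangle=\sum\lambda_i\langle\tilde v_j,v_i\rangle=\sum\lambda_i\langle v_j,v_i\rangle=\|v_j\|^2 .$$

This gives ‖ṽ_j−v_j‖² = 0, a contradiction. So j has at least N−T−(k_ℓ−1) = ℓ unaltered neighbours.

These neighbours lie outside B. They are matched, because O is an independent set. They lie on distinct matching edges, because no edge joins two unaltered vertices. Hence d(j) ≥ ℓ, and layer ℓ of packet j is erased.

### Counting erasures

Suppose both endpoints of a matching edge have neighbours in O. Then both have the same single neighbour there, since otherwise there is an augmenting path of length three. So at termination each matching edge is adjacent to at most T−|B|−ν vertices of O. Therefore

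$$\sum_{j\in O}d(j)\le\nu(T-|B|-\nu).$$

Put ν′ = ν+|B| ≤ T. Up to o(1), N times the erased fraction is

$$|B|+2\nu+\sum_{j\in O}\sum_{\ell\le d(j)}p_\ell\le 2\nu'+c\nu'(T-\nu')\le F_c(T).\qquad\blacksquare$$

### Proof of (1)

Let m = ⌊2s⌋+1. Put π_ℓ = c(s) for ℓ ≤ m, and π_{m+1} = 1−mc(s) ∈ [0,c(s)). This distribution is supported on [T+1], since m = T+1 forces s = T/2 and π_{m+1} = 0. Also

$$\sum_\ell(\ell-1)\pi_\ell=m-c(s)\frac{m(m+1)}2=s.$$

Hence p_ℓ = Rk_ℓπ_ℓ is a probability vector with ∑p_ℓ/k_ℓ = R and p_ℓ ≤ (N−T)Rc(s). Apply Theorem 1 with c = (N−T)Rc(s). ∎

## 4. A limit model for arbitrary codes

A *polymatroid* is a monotone submodular set function h with h(∅) = 0. We use entropy notation h(·|·) and I(·;·|·). We say that Y *determines* W if h(W|Y) = 0. The chain rule and the basic Shannon inequalities hold. In particular,

$$\text{if }(Y,C)\text{ and }(Y',C)\text{ each determine }W,\text{ then }h(W|C)\le I(Y;Y'|C).\tag{2}$$

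Call a sequence of sets E₁,…,E_L ⊆ [N], each of size at least T, a *star* if they contain a common set P with

$$\sum_a(|E_a|-T)\le|P|\le T .$$

Stars generalize the attack used in [1, Section V] against one specific code. The next lemma applies them to every code. Its proof uses conditionally independent copies, as in [7].

**Lemma 5.** Let D = D_∞(R). There are a finite set Ω, a probability measure μ on Ω with positive atoms, and a polymatroid h on the symbols Z_i (i ∈ [N]) and X_j (j ∈ Ω), with the following properties. Write

$$U_E=\{j\in\Omega:h(X_j|Z_{E^c})>0\}.$$

* **(P1)** h(X_J) = μ(J) for all J ⊆ Ω. Moreover X_Ω determines every Z_i, and h(Z_i) ≤ R.
* **(P2)** U_E = ∅ if |E| ≤ T.
* **(P3)** μ(U_{E₁} ∪ ⋯ ∪ U_{E_L}) ≤ D for every star.

*Proof.* Take a code over [K] with rate at most R+ε and distortion at most D+ε. Such codes exist along a sequence with K → ∞ and ε → 0.

Let X be uniform on [K]ⁿ and Z_i = f_i(X). For each E ⊆ [N], draw X^E uniformly from the sources whose packets outside E equal Z_{E^c}. Then I(X;X^E|Z_{E^c}) = 0.

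The *type* of a position t ∈ [n] is the family {E : X^E_t ≠ X_t}. Let Ω be the set of all families of subsets of [N], and let Θ be the sequence of the n types. With logarithms to base K,

$$H(\Theta)\le\eta n,\qquad \eta=2^N\log_K2 .$$

For j ∈ Ω, let X_j now denote the subword of X at the positions of type j. Let μ(j) be the expected fraction of such positions. Put h = H(·|Θ)/n and U′_E = {j ∈ Ω : E ∈ j}. We make four observations.

First, h(X_J) ≤ μ(J) for all J, and h(X_Ω) ≥ 1−η. Subadditivity then gives h(X_J) ≥ μ(J)−η. Clearly h(Z_i|X_Ω) = 0 and h(Z_i) ≤ R+ε.

Second, given Θ, the subword with types outside U′_E is a function of X and also a function of X^E. By (2),

$$n\,h(X_{\Omega\setminus U'_E}|Z_{E^c})\le I(X;X^E|Z_{E^c},\Theta)\le I(X;X^E|Z_{E^c})+H(\Theta)\le\eta n.$$

Third, if |E| ≤ T then X^E = X. Indeed, the adversary can turn f(X^E) into f(X), on which the decoder outputs X. So μ(U′_E) = 0.

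Fourth, consider a star. Choose disjoint sets P_a ⊆ P with |P_a| = |E_a|−T. Let y equal f(X^{E_a}) on P_a for each a, and f(X) elsewhere. Then y differs from f(X) only within P, and from f(X^{E_a}) only within E_a∖P_a. All these sources could therefore have produced y. On input y the decoder must erase every position at which two of them differ. Taking expectations gives μ(⋃U′_{E_a}) ≤ D+ε.

The pairs (h,μ) lie in a compact set depending only on N. Pass to a limit and delete the atoms of measure zero. The first observation gives (P1). The second gives U_E ⊆ U′_E, so the last two give (P2) and (P3). ∎

We work in this model for all converses. For all J and E,

$$\mu(J\cap U_E)\ge h(X_J|Z_{E^c}).\tag{3}$$

A single set E of size 2T is a star. Hence

$$D\ge\mu(U_E)\ge1-h(Z_{E^c})\ge\kappa\qquad(|E|=2T),\tag{4}$$

which is the bound of [2] in this setting.

## 5. Proof of Theorem 2

The main step is the following inequality.

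**Proposition 6.** For integers 1 ≤ m ≤ g < T/2, the distortion D = D_∞(R) satisfies

$$D\ge\frac{(T-2g)^2R}{2(m+1)}\left(1-\frac sm-\frac{sT}{2g^2}-\frac{N-T-s}{N-T-2g}\,D\right).\tag{5}$$

*Proof.* We build a random star and show that each of its sets contributes many new erasures.

**Step 1: the entropy profile.** Let α_e be the average of h(Z_i|Z_{E^c}) over all E of size e and all i ∈ E. Then α_e ≤ R. The difference α_e−α_{e−1} is the average of I(Z_i;Z_{i′}|Z_{E^c}) over |E| = e and distinct i,i′ ∈ E. In particular α_e is nondecreasing.

Any N−T packets have joint entropy 1, and any N−T−r packets have joint entropy at most (N−T−r)R. Telescoping gives

$$\sum_{t=1}^r\alpha_{T+t}\ge(r-s)R\qquad(1\le r\le T).\tag{6}$$

Thus α_{T+g} ≥ (1−s/g)R. Since α_{T+2g} ≤ R, we can fix e with T+g < e ≤ T+2g and

$$\alpha_e-\alpha_{e-1}\le sR/g^2.\tag{7}$$

**Step 2: a random star.** Fix t ∈ [m] and put

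$$\nu=g+\lceil T/2\rceil,\qquad L=\Big\lceil\frac{\nu-2g}t\Big\rceil,\qquad\beta=T+t-\nu .$$

These satisfy

$$\nu\le T,\qquad \beta\le T,\qquad (L-1)t+2g\le\nu,\qquad L\beta\ge\frac{(T-2g)^2}{4t}.\tag{8}$$

Choose a uniformly random ν-set P. Given P, choose independent uniform supersets E₁,…,E_L of size T+t. They form a star, since Lt ≤ ν.

Fix a ≤ L. Write E = E_a and U = ⋃_{a′<a}U_{E_{a′}}. We claim that

$$\mathbb E\,\mu(U_E\setminus U)\ge\beta(\alpha_{T+t}-\gamma),\qquad\gamma=\frac{D}{N-T-2g}+\frac{sTR}{2g^2}.\tag{9}$$

**Step 3: separating the contributions of the packets.** Choose a uniformly random e-set G ⊇ E. For each of the β elements i ∈ E∖P, put

$$V_i=\Omega\setminus(U\cup U_{G-i}).$$

The pair (Z_i,Z_{G^c}) determines X_{V_i}. For i ≠ i′, (2) therefore gives

$$h(X_{V_i\cap V_{i'}}|Z_{E^c})\le h(X_{V_i\cap V_{i'}}|Z_{G^c})\le I(Z_i;Z_{i'}|Z_{G^c}).$$

The sets V_i∖⋃_{i′<i}V_{i′} are disjoint and avoid U. Apply (3) to each of them and use subadditivity. With all indices in E∖P, we get

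$$\mu(U_E\setminus U)\ge\sum_i h(X_{V_i}|Z_{E^c})-\sum_{i'<i}I(Z_i;Z_{i'}|Z_{G^c}).\tag{10}$$

By symmetry and (7), the last sum has expectation at most $\binom\beta2sR/g^2\le\beta sTR/(2g^2)$.

**Step 4: the contribution of one packet.** Let i be uniform in E∖P. We have

$$h(X_{V_i}|Z_{E^c})\ge h(Z_i|Z_{E^c})-h(Z_i|Z_{E^c},X_{V_i}).\tag{11}$$

The first term on the right has expectation α_{T+t}.

For the second, condition on P, E₁,…,E_{a−1}, E′ = E−i and G′ = G−i. The set V = V_i is then fixed, while i is uniform on [N]∖G′. By (8), the sets E₁,…,E_{a−1},G′ form a star, so μ(Ω∖V) ≤ D. The complement of E′+i contains every element of [N]∖G′ other than i. The chain rule now gives

$$\sum_{i\notin G'}h(Z_i|Z_{(E'+i)^c},X_V)\le h(Z_{[N]\setminus G'}|X_V)\le h(X_\Omega|X_V)\le D .$$

The sum has at least N−T−2g terms. So the second term in (11) has expectation at most D/(N−T−2g). Together with (10), this proves (9).

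**Step 5: summing.** Sum (9) over a, and use (P3) and (8). This yields

$$tD\ge\tfrac14(T-2g)^2(\alpha_{T+t}-\gamma),$$

which also holds trivially if the right side is negative. Now sum over t ∈ [m] and apply (6):

$$\tfrac12m(m+1)D\ge\tfrac14(T-2g)^2\big((m-s)R-m\gamma\big).$$

This is (5). ∎

### Proof of Theorem 2(a)

The upper bound follows from (1), because c(s)T → ∞ and s/(N−T) → 0.

For the lower bounds take g = ⌊T^{2/3}(s+1)^{1/3}⌋. Then

$$g/T\to0,\qquad sT/g^2\to0,\qquad g/(s+1)\to\infty.$$

Since N−T > T and D ≤ 1, the bracket in (5) equals 1−s/m−D−o(1).

First take m = ⌊2s⌋+1. Then 1−s/m ≥ 1/2, so the bracket is at least (1−s/m)(1−2D−o(1)). Thus

$$D\ge\psi'(1-2D-o(1)),\qquad\psi'=\tfrac14c(s)(T-2g)^2R\ge(1-o(1))\psi.$$

Rearranging gives D ≥ (1−o(1))ψ/(1+2ψ).

If ψ → ∞, take instead m = ⌈Λ(s+1)⌉ for a fixed Λ > 1. The factor before the bracket in (5) tends to infinity, so liminf D ≥ 1−1/Λ. Since Λ is arbitrary, D → 1. ∎

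### Proof of Theorem 2(b)

For s ≤ T/2 we have T/(2N) ≤ κ ≤ 4T/N, and hence ψ = Θ(κT/(s+1)). In this range the upper bound follows from (1) and D_K ≤ 1.

At s = T/2 that bound is O(κ). Time-sharing with the point κ = D = 0 gives D_K = O(κ) for all s ≥ T/2. This suffices because T/(s+1) ≥ 1/2.

By part (a), there is an absolute ε₀ ∈ (0,1/2) such that D ≥ ψ/(2+4ψ) whenever s+1 ≤ ε₀T. In the remaining range, (4) gives D ≥ κ ≥ ε₀κT/(s+1). ∎

## 6. Proof of Theorem 3

The upper bound F(T)/N is Theorem 1 with p₁ = 1. For the converse let R = 1/(N−T). Any N−T packets have entropy 1 = (N−T)R, so h(Z_S) = |S|R whenever |S| ≤ N−T.

Fix j ∈ Ω, and call E *safe* if j ∉ U_E. Subsets of safe sets are safe, and [N] is not safe. Moreover:

> (∗) If two safe sets share at least T elements, their union is safe.

Indeed, for such sets E and E′, the packets in E^c ∪ E′^c are independent. By (2),

$$h(X_j|Z_{(E\cup E')^c})\le I(Z_{E^c};Z_{E'^c}|Z_{(E\cup E')^c})=0.$$

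Put ν = ⌊T/2⌋+1. Let L be the largest integer in [1,ν] for which

$$M:=\nu+L(T+1-\nu)\le N-T+1 .$$

It exists because N ≥ 2T+1. If N ≥ F(T)+T−1, then L = ν and M = F(T). Otherwise L < ν, and maximality gives M > N−2T. So it suffices to prove D ≥ M/N.

Take M labelled slots, divided into a centre of size ν and L petals of size T+1−ν. A *placement* is an injection of the slots into [N]. Let W be its image, P the image of the centre, and E_a the image of the centre together with petal a. Then |E_a| = T+1, and E₁,…,E_L is a star.

Call a placement safe if every E_a is safe. Two placements are *neighbours* if they differ in exactly one slot.

**An unsafe placement has at most N−M safe neighbours.** Fix an unsafe E_a and a new value i ∉ W. To obtain a safe placement, i must replace some u ∈ E_a. Suppose two choices u ≠ u′ both worked. The safe sets E_a−u+i and E_a−u′+i share T elements. By (∗), E_a+i would be safe, a contradiction.

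**A safe placement has at least M unsafe neighbours.** For each a choose a maximal safe set H_a ⊇ E_a. By (∗) and maximality, replacing any element of E_a by any i ∉ W ∪ H_a gives an unsafe placement. If such an i exists for every a, each of the M slots yields an unsafe neighbour.

Otherwise W^c ⊆ H_a for some a. Since H_a ≠ [N], some E_b is not contained in H_a. By (∗), |H_a ∩ H_b| ≤ T−1. This intersection contains P and W^c ∩ H_b, so

$$|W^c\setminus H_b|\ge(N-M)-(T-1-\nu)\ge\nu.$$

The slots of E_b then yield at least (T+1)ν ≥ M unsafe neighbours.

Double counting gives M·#safe ≤ (N−M)·#unsafe. A uniformly random placement therefore has j ∈ ⋃U_{E_a} with probability at least M/N. Average over j with respect to μ and apply (P3). This gives D ≥ M/N. ∎

## 7. Proof of Theorem 4

### Part (a): construction

By time-sharing it suffices to achieve κ = D = δ. We work over a large prime field 𝔽_q. Embedding [K]^a into 𝔽_q with K^a ≤ q ≤ 2K^a costs a vanishing amount of rate as a → ∞.

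Split the source into blocks x_S of b = (T+1)! field elements, one for each (T+1)-set S ⊆ [N]. Put

$$k=N-2T,\qquad\rho=\frac bk\left[\binom N{T+1}-\binom{2T}{T+1}\right].$$

Packet i consists of ρ linear combinations of the symbols in the blocks x_S with i ∈ S. The rate is (1−δ)/k, so κ = δ.

We choose the coefficients so that, for every k-set I, the packets in I determine all blocks with S ∩ I ≠ ∅. These blocks contain kρ symbols. Divide the symbols of each such block equally among the members of S ∩ I. By symmetry every member of I receives ρ symbols. This shows that ρ is an integer. It also exhibits a nonzero monomial in the determinant of the linear system, viewed as a polynomial in the coefficients. For large q, all these determinants can be made nonzero simultaneously.

Given a received word y, let A(x) = {i : f_i(x) ≠ y_i}. Call x a *candidate* if |A(x)| ≤ T. The decoder outputs the blocks on which all candidates agree and erases the others.

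For two candidates, the complement of A(x) ∪ A(x′) has at least k elements. Hence:

> (∗∗) If two candidates both agree with y at packet i, they agree on every block x_S with i ∈ S.

Every S contains a packet outside A(x′), since |S| > T. So if y = f(x), then x is the only candidate.

### Part (a): counting erased blocks

Let x⁰ be the true source and A₀ = A(x⁰). Fix Q ⊆ A₀ and put r = T+1−|Q| ≥ 1. We show that at most $\binom Tr$ erased blocks have S ∩ A₀ = Q.

Form a graph on the elements of Q at which some candidate agrees with y. Join two elements if a single candidate agrees with y at both. Let Q₁,…,Q_u be the components. For each t choose a candidate x^t that agrees with y somewhere in Q_t. Then Q∖Q_t ⊆ A(x^t), so

$$|A(x^t)\setminus Q|\le T-|Q|+|Q_t|=r-1+|Q_t|.$$

Suppose S is erased and S ∩ A₀ = Q. Some candidate x′ has x′_S ≠ x⁰_S, and it agrees with y at some i ∈ S. By (∗∗), i ∈ A₀, so i lies in some Q_t.

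Applying (∗∗) along a path in Q_t ⊆ S gives x^t_S = x′_S ≠ x⁰_S. Since x⁰ agrees with y on S∖Q, another application gives S∖Q ⊆ A(x^t)∖Q. The number of such S is therefore at most

$$\sum_t\binom{r-1+|Q_t|}r\le\binom{r-1+|Q|}r=\binom Tr.$$

The inequality holds because its right side counts the r-element multisets from Q, and its left side counts those contained in a single Q_t.

Summing over Q, the number of erased blocks is at most

$$\sum_{v=0}^T\binom Tv\binom T{T+1-v}=\binom{2T}{T+1}.$$

Thus D ≤ δ. ∎

### Part (b)

If κ ≤ δ, equality follows from (a) and (4).

Conversely, suppose D = κ. Then equality holds throughout (4) for every 2T-set E, so

$$h(Z_{E^c})=1-\kappa=h(X_{\Omega\setminus U_E}).$$

Since Z_{E^c} determines X_{Ω∖U_E}, it follows that X_{Ω∖U_E} determines Z_{E^c}.

For j ∈ Ω put S_j = {i : h(Z_i|X_{Ω−j}) > 0}. We have just shown that j ∈ U_E implies S_j ⊆ E. Also |S_j| ≥ T+1. Otherwise X_{Ω−j} would determine N−T packets, and hence X_j, contradicting (P1).

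A uniformly random 2T-set contains a given (T+1)-set with probability δ. Therefore κ = 𝔼 μ(U_E) ≤ δ. ∎

### Part (c)

The points (1/2, 2/3), (2/3, 1/3) and (1, 0) are achievable [1], which gives the upper bound. Inequality (4) gives D ≥ 1−R.

Let J_i = Ω∖U_{[3]−i}. Then μ(J_i) ≥ 1−D. For i ≠ i′, (2) gives μ(J_i ∩ J_{i′}) ≤ I(Z_i;Z_{i′}) ≤ 2R−1. By inclusion–exclusion,

$$1\ge3(1-D)-3(2R-1).$$

This is D ≥ 5/3−2R. ∎

## 8. Scope of the converses

Our lower bounds allow nonlinear codes and arbitrary blocklengths, but they concern the limit K → ∞. For Theorems 2(b) and 4(b) this restriction is necessary, as the following scheme shows.

Fix K and take a covering code of small relative radius ϱ and rate 1−H_K(ϱ)+o(1), where H_K is the K-ary entropy function. Send the nearest centre with an [N,N−2T] MDS code, and the offset with an [N,N−T] MDS code. Then κ = H_K(ϱ)T/(N−T). There are at most $\binom NT$ candidates, all within distance ϱn of the same centre. So $D\le\binom NT\varrho$, and D_K/κ → 0 as κ → 0.

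We do not determine D_K for fixed small K. The exact value of D_∞ at general intermediate rates also remains open, including its leading constant when s is proportional to T or ψ is of constant order.

## References

1. X. Fan, O. Kosut and A. B. Wagner, *Variable packet-error coding*, arXiv:1608.01408.
2. X. Kong, X. Wang, R. M. Roth and I. Tamo, *New bounds and constructions for variable packet-error coding*, arXiv:2506.15233.
3. O. Kosut, L. Tong and D. Tse, *Polytope codes against adversaries in networks*, IEEE Trans. Inform. Theory 60 (2014); arXiv:1112.3307.
4. A. Albanese, J. Blömer, J. Edmonds, M. Luby and M. Sudan, *Priority encoding transmission*, IEEE Trans. Inform. Theory 42 (1996).
5. J. F. Buss and J. Goldsmith, *Nondeterminism within P*, SIAM J. Comput. 22 (1993).
6. P. Damaschke and L. Molokov, *The union of minimal hitting sets: parameterized combinatorial bounds and counting*, J. Discrete Algorithms 7 (2009).
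7. Z. Zhang and R. W. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inform. Theory 44 (1998).
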